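\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CA{\mathcal{A}}
\def\CB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\CDD{\mathcal{D}}
\def\CF{\mathcal{F}}
\def\CG{\mathcal{G}}
\def\CH{\mathcal{H}}
\def\CK{\mathcal{K}}
\def\CN{\mathcal{N}}
\def\E{{\rm E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\wX{\widetilde X}
\def\gv{\,|\,}

\begin{document}

\title{A de Finetti theorem for conditionally identically distributed
sequences of events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a representation theorem for conditionally identically
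distributed (CID) sequences of events, with no regularity assumption.
Among all the ways of writing a CID law on $\{0,1\}^{\N}$ as a mixture of
CID laws, exactly one is the most informative. It has the form
$\int_0^1P_t\,\nu({\rm d}t)$, where $P_t$ is an extreme CID law with
success probability $t$, all of whose predictions increase with $t$. For
an exchangeable law this is de Finetti's representation. The underlying
{\em canonical parameter} exists for an arbitrary filtration, whereas the
corresponding statement for sequences with three values is false. We then
show that extreme laws forget their initial prediction slowly. In
particular, a non-degenerate generalized Ottawa sequence with
deterministic weights, on any Polish space, has an extreme law if and only
if the weights $r_n$ of its base measure satisfy $\sum_nr_n^2=\infty$.
When this series converges, we prove consistency and a Bernstein--von
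Mises theorem for the canonical parameter. As a consequence, the Gaussian
fluctuation of the predictive means splits into two independent parts, one
due to the parameter and one that no parameter can explain.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(X_n)_{n\geq1}$ be a sequence of random variables with values in a
Polish space $E$, adapted to a filtration $\CG=(\CG_n)_{n\geq0}$. It is
called {\em conditionally identically distributed} with respect to $\CG$,
or $\CG$-CID, if $X_{n+1}$ and $X_{n+2}$ have the same conditional
distribution given $\CG_n$, for every $n\geq0$. All the later observations
then have that conditional distribution too. When no filtration is
mentioned, the natural one is meant, with $\CG_0$ trivial. The condition
appears in \citet{kal88}, where it is shown that a stationary CID sequence
is exchangeable, and its theory was developed by \citet{bpr04}. They
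proved that, for bounded measurable $g$, the martingale
$\E[g(X_{n+1})\gv\CG_n]$ and the empirical means
$n^{-1}\sum_{k\leq n}g(X_k)$ have the same almost sure limit.

For this reason CID sequences have become a standard substitute for
exchangeable ones. \citet{bcl} introduced CID species sampling sequences,
among them the {\em generalized Ottawa sequences} (GOS), and proved central
limit theorems for them. The martingale posteriors of \citet{fhw} rest on
the same condition; see \citet{bdlpr} for a review. What the theory lacks
is a counterpart of de Finetti's theorem. For events, that theorem writes
an exchangeable law in a unique way as
\begin{equation}\label{eq:mix}
P=\int_0^1P_t\;\nu({\rm d}t),
\end{equation}
where $P_t$ is the law of independent trials with success probability $t$.
It thus extracts a parameter, a prior and a likelihood from the law of the
observations alone.

The absence of such a theorem is pointed out in the introduction of
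\citet{bcl} and is discussed by \citet{fps}. The latter authors observe
that the components cannot be i.i.d., and they give a sufficient
construction from a latent measure-valued martingale. The prediction rules
which generate CID sequences are characterized in \citet{bpr12}, and
\citet{bw} describe CID predictive densities through copulas. For randomly
reinforced urns, the law of the limit is studied in \citet{ams}. These
results do not decompose a given CID law into indecomposable ones.
Choquet's theorem does provide some decomposition into extreme CID laws,
but it is far from unique: we shall see that uniqueness already fails for
the P\'olya urn.

Our main result is that, for events, there is nevertheless a canonical
decomposition. Call {\em parameter} any random variable given which the
sequence is still CID. We show that there is a parameter $T\in[0,1]$ which
is more informative about the next observation than any other, at every
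time, after every history and for every convex measure of information.
The resulting representation is unique and has the form (\ref{eq:mix}).
Its components are extreme, they are totally ordered, and
$P_t(X_n=1)=t$. They are i.i.d.\ exactly when $P$ is exchangeable. Since
the existence of $T$ is proved for an arbitrary filtration, it applies to
the events $\{X_n\in A\}$ of any CID sequence on any state space. It
cannot be extended to several sets $A$ at once, as an example with three
states shows.

We also determine how much the parameter explains. Consider, for instance,
the rule which moves the predictive probability $V_n$ a fraction
$Q_n\sim a/n$ of the way towards the new observation, and let
$V=\lim_nV_n$. The conditional variance of $V$ given the first $n$
observations is asymptotic to $a^2V(1-V)/n$. If $a\leq1/2$, the law is
extreme, so none of this uncertainty is uncertainty about a parameter. If
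$a>1/2$, the canonical parameter can be recovered from the data on
$\{0<V<1\}$, and the variance splits as
\[
a^2=(2a-1)+(a-1)^2 .
\]
The first term is due to the parameter. The second remains whatever
parameter is used, and it vanishes only at the Bayesian rate $a=1$.

Several classical ideas enter the proofs. We compare parameters in the
convex order, in the spirit of \citet{blackwell}. We construct $T$ by a
backward recursion whose single step is a Hoeffding--Fr\'echet quantile
coupling. Extremality is tested by bounded densities, as in
\citet{douglas}. To build such densities we run the Gaussian isoperimetric
function along a martingale, a device known from \citet{bobkov} and
\citet{bm}.

Section \ref{sec:rep} states the representation theorem and illustrates
it. Section \ref{sec:irr} deals with the components and contains the
criterion for a GOS to be extreme. Section \ref{sec:clt} gives the limit
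theorems for the canonical parameter. The proofs are collected in Section
\ref{sec:proofs}, and an appendix records the standard facts that they
use.

\section{The canonical parameter of a CID sequence}\label{sec:rep}

Unless otherwise stated, $(X_n)_{n\geq1}$ is from now on a $\CG$-CID
sequence on $(\Omega,\CA,P)$ with values in $\{0,1\}$. We set
\[
V_n:=\E[X_{n+1}\gv\CG_n],\qquad
V:=\lim_nV_n=\lim_n\frac1n\sum_{k=1}^nX_k .
\]
Relations between random variables are meant to hold almost surely. An
{\em extension} of $(\Omega,\CA,P)$ is the product of $\Omega$ with a
Polish space, endowed with a probability measure of the form
$P({\rm d}\omega)K(\omega,{\rm d}z)$. Two extensions can always be
combined into one by multiplying their kernels.

A random variable $Z$, defined on an extension and with values in a Polish
space, is a {\em parameter} if $(X_n)$ is CID with respect to the
filtration $\CG^Z_n:=\CG_n\vee\sigma(Z)$. Since the empirical means do not
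depend on the filtration, we then have
\[
V^Z_n:=\E[X_{n+1}\gv\CG^Z_n]=\E[V\gv\CG^Z_n].
\]
We say that $(X_n)$ is {\em irreducible} with respect to $\CG$ if no
parameter changes the predictions, that is, if $V^Z_n=V_n$ for every
parameter $Z$ and every $n$.

\begin{theorem}\label{th:main}
Every $\CG$-CID sequence with values in $\{0,1\}$ has a parameter $T$,
with values in $[0,1]$ and with $V^T_0=T$, for which the following
statements hold.
\begin{itemize}
\item[(a)] For every parameter $Z$, every $n\geq0$ and every continuous
convex function $\varphi$ on $[0,1]$,
\[
\E[\varphi(V^Z_n)\gv\CG_n]\leq\E[\varphi(V^T_n)\gv\CG_n].
\]
\item[(b)] There are $\CG_n\otimes\CB([0,1])$-measurable functions
$\gamma_n$, with values in $[0,2]$, such that
\[
f_{n,x}(t):=\gamma_n(t)\,t+(1-\gamma_n(t))\,x\qquad(x=0,1)
\]
are nondecreasing maps of $[0,1]$ into itself and
\begin{equation}\label{eq:rule}
V^T_{n+1}=f_{n,X_{n+1}}(V^T_n)\qquad\text{for all }n\geq0.
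\end{equation}
\item[(c)] The sequence $(X_n)$ is irreducible with respect to $\CG^T$.
\item[(d)] Let $Z$ be a parameter with $\E[(V^Z_0)^2]=\E[T^2]$. Then
$V^Z_n$ and $V^T_n$ have the same conditional distribution given $\CG_n$,
for every $n$, and $(V^Z_n)$ satisfies (\ref{eq:rule}) with the same maps
$f_{n,x}$.
\end{itemize}
\end{theorem}

We call $T$ the {\em canonical parameter}. By (d), its prior and its
prediction rule are uniquely determined. For the natural filtration these
two objects determine the joint law of $T$ and $(X_n)$, and we obtain a
theorem on laws.

For a finite word $w$, let $P[w]$ be the probability that the sequence
begins with $w$. The CID laws on $\{0,1\}^{\N}$ form the compact convex
set
\[
\CC:=\{P:\ P[w01]=P[w10]\ \text{for every word }w\},
\]
the empty word being included. A {\em representation} of $P\in\CC$ is a
probability measure $\Pi$ on $\CC$ such that $P=\int P'\,\Pi({\rm d}P')$.

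\begin{theorem}\label{th:laws}
Every $P\in\CC$ has exactly one representation under which the success
probability $P'[1]$ has maximal variance. This representation has the form
\[
P=\int_0^1P_t\;\nu({\rm d}t),
\]
where $\nu$ is the law of $T$ and $P_t\in\CC$ is the conditional law of
$(X_n)$ given $T=t$. Moreover:
\begin{itemize}
\item[(a)] $P_t(X_n=1)=t$ for all $n$ and $t$. For every word $w$, the
prediction $P_t[w1]/P_t[w]$ is nondecreasing in $t$ on the set where
$P_t[w]>0$.
\item[(b)] For $\nu$-almost every $t$, $P_t$ is an extreme point of $\CC$.
\item[(c)] The measure $\nu$ is dominated in the convex order by the law
of $V$. The two coincide if and only if $P$ is exchangeable. In that case
$T=V$, and $P_t$ is an i.i.d.\ law for $\nu$-almost every $t$.
\end{itemize}
\end{theorem}

Taking $\varphi(v)=v\log v+(1-v)\log(1-v)$ in Theorem \ref{th:main}(a) and
using the chain rule, one sees that the same representation maximizes the
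mutual information between the parameter and $(X_1,\dots,X_n)$, for all
$n$ simultaneously.

\begin{remark}\label{rem:algo}
The prior can be computed from the prediction rule. For a word $w$ of
length $n$ with $P[w]>0$, let $\nu_w$ be the conditional law of $V^T_n$
given $w$, so that $\nu_\emptyset=\nu$. Let $a_0$ and $a_1$ be the
quantile functions of the probability measures proportional to
$v\,\nu_{w0}({\rm d}v)$ and $(1-v)\,\nu_{w1}({\rm d}v)$, and set
$\tau=a_0/(a_0+1-a_1)$. The proof of Theorem \ref{th:main} gives
\begin{equation}\label{eq:algo}
\begin{split}
P[w]\,\nu_w={}&P[w0]\,\nu_{w0}(\{0\})\,\delta_0
+P[w1]\,\nu_{w1}(\{1\})\,\delta_1\\
&+P[w01]\int_0^1\Big(\frac1{a_0(y)}+\frac1{1-a_1(y)}\Big)
\delta_{\tau(y)}\,{\rm d}y,
\end{split}
\end{equation}
where terms with a vanishing coefficient are omitted. Start this recursion
at the words of length $N$ from the conditional laws of $X_{N+1}$. The
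finitely supported measures so obtained at $w$ decrease in the convex
order as $N$ grows, and they converge weakly to $\nu_w$. In particular,
$\nu_w$ is the canonical prior of the conditional law of the future given
$w$. Thus the representation is compatible with Bayesian updating.
\end{remark}

\begin{example}\label{ex:urn}
For $u,v\in(0,1)$, let $B_{u,v}\in\CC$ be the following law: $X_1=1$ with
probability $u/(u+1-v)$, and the later trials are independent, with
success probability $u$ if $X_1=0$ and $v$ if $X_1=1$.

Consider an urn with initial weights $p>0$ and $q>0$ on the colours $1$
and $0$. The first draw is reinforced by $c>0$ and all the others by $1$.
After the first draw the sequence is exchangeable, so $\nu_0$ and $\nu_1$
are the laws ${\rm Beta}(p,q+c)$ and ${\rm Beta}(p+c,q)$. Hence $a_0$ and
$a_1$ are the quantile functions of ${\rm Beta}(p+1,q+c)$ and
${\rm Beta}(p+c,q+1)$, and the canonical representation is
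\[
P=\frac{pq}{(p+q)(p+q+c)}\int_0^1B_{a_0(y),a_1(y)}
\Big(\frac1{a_0(y)}+\frac1{1-a_1(y)}\Big){\rm d}y .
\]
For $c=1$ we have $a_0=a_1$, and this is the usual beta mixture.
$\qquad\Diamond$
\end{example}

If $(\wX_n)$ is a $\CG$-CID sequence with values in a Polish space $E$,
Theorem \ref{th:main} attaches a canonical parameter to each Borel set
$A$, through $X_n=I_A(\wX_n)$. One may ask for a single parameter which
keeps the whole sequence $(\wX_n)$ CID and is the most informative one for
all sets. This is impossible in general as soon as $E$ has three points.

\begin{prop}\label{prop:three}
There is a CID sequence $(\wX_n)$ with values in $\{0,1,2\}$ and natural
filtration $(\CF_n)$ with the following property. Among the random
variables $Z$ such that $(\wX_n)$ is CID with respect to
$(\CF_n\vee\sigma(Z))$, none maximizes all the six quantities
\[
\E\big[P(\wX_{n+1}=x\gv\CF_n\vee\sigma(Z))^2\big],
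\qquad n\in\{0,1\},\quad x\in\{0,1,2\}.
\]
\end{prop}

\section{Irreducible sequences}\label{sec:irr}

We now study the components. Suppose that the prediction rule has the form
\begin{equation}\label{eq:ottawa}
V_{n+1}=(1-Q_n)V_n+Q_nX_{n+1},
\end{equation}
where $Q_n$ is $\CG_n$-measurable with values in $[-1,1]$, and set
\[
r_0:=1,\qquad r_n:=\prod_{k<n}(1-Q_k).
\]
When (\ref{eq:ottawa}) is iterated, $r_n$ is the weight that $V_n$ gives
to the initial prediction $V_0$. For the natural filtration,
(\ref{eq:ottawa}) is no restriction: take for $Q_n$ the difference between
the values of $V_{n+1}$ after a success and after a failure, with $Q_n=0$
if $V_n\in\{0,1\}$. For this filtration, moreover, the sequence is
irreducible if and only if its law is extreme in $\CC$ (see Subsection
\ref{sub:irr}).

\begin{theorem}\label{th:irr}
Assume (\ref{eq:ottawa}).
\begin{itemize}
\item[(a)] If $r_n\geq\ell_n>0$ for all $n$, where the $\ell_n$ are
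$\CG_0$-measurable and $\sum_n\ell_n^2=\infty$, then $(X_n)$ is
irreducible.
\item[(b)] If $(X_n)$ is irreducible, then $\sum_nr_n^2=\infty$ almost
surely on $\{0<V<1\}$.
\end{itemize}
\end{theorem}

By Theorem \ref{th:main}(b) and (c), part (b) applies to the filtration
$\CG^T$, with $Q_n=1-\gamma_n(V^T_n)$. So the components of an arbitrary
CID sequence of events have a long memory of their initial prediction.

\begin{cor}\label{cor:memory}
In the setting of Theorem \ref{th:main}, we have
$\sum_n\prod_{k<n}\gamma_k(V^T_k)^2=\infty$ almost surely on $\{0<V<1\}$.
\end{cor}

The next two examples show why the representation needs a large family of
components and a principle of selection.

\begin{example}
The extreme points of $\CC$ are dense in $\CC$. Indeed, by mixing with
fair coin tossing, every CID law is a limit of CID laws with full support.
For such a law, $Q_n<1$ for all $n$. Keep its rule up to time $N$ and put
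$Q_n=0$ for $n\geq N$. The new law agrees with the old one on the first
$N$ coordinates. Its weights $r_n$ are bounded below by a positive
constant, so it is extreme by Theorem \ref{th:irr}(a). $\qquad\Diamond$
\end{example}

\begin{example}
The set $\CC$ is not a simplex. The laws $B_{u,v}$ of Example \ref{ex:urn}
are extreme, for the reason just given. Let $P$ be exchangeable, with a
non-degenerate mixing measure $\nu$ on $(0,1)$. Distinguishing the two
values of $X_1$, one checks that
\[
P=\int B_{t,t}\,\nu({\rm d}t)
=\iint B_{u,v}\,
\frac{(u+1-v)(1-u)v}{\int t(1-t)\,\nu({\rm d}t)}\,
\nu({\rm d}u)\,\nu({\rm d}v).
\]
These are two different representations by extreme laws. Theorem
\ref{th:laws} selects the first one. $\qquad\Diamond$
\end{example}

Let us turn to species sampling. A GOS in the sense of \citet{bcl} is a
sequence $(\wX_n)$ in a Polish space $E$ for which the conditional law
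$\mu_n$ of $\wX_{n+1}$ given $\CG_n$ satisfies
\begin{equation}\label{eq:gos}
\mu_0=\mu,\qquad\mu_{n+1}=(1-Q_n)\mu_n+Q_n\delta_{\wX_{n+1}}.
\end{equation}
Here $\CG_0$ is generated by a sequence of latent variables,
$\CG_n=\CG_0\vee\sigma(\wX_1,\dots,\wX_n)$, and each $Q_n$ is
$\CG_0$-measurable with values in $[0,1)$. If $\mu$ is diffuse, $r_n$ is
the probability that $\wX_{n+1}$ is a new species. Conditioning on $\CG_0$
makes the weights deterministic. For a Borel set $A$, the sequence
$X_n=I_A(\wX_n)$ satisfies (\ref{eq:ottawa}), and a direct computation
gives
\begin{equation}\label{eq:pem}
\E[V(1-V)\gv\CG_0]=\mu(A)(1-\mu(A))\prod_{n\geq0}(1-Q_n^2).
\end{equation}
Thus, if $\sum_nQ_n^2=\infty$, the limit of $\mu_n$ is a point mass;
compare \citet{pem}. Outside this degenerate case we have a complete
answer.

\begin{theorem}\label{th:gos}
Let $(\wX_n)$ be a GOS with deterministic weights such that
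$\sum_nQ_n^2<\infty$, and suppose that $\mu$ is not a point mass. Its law
is an extreme point of the set of all CID laws on $E^{\N}$ if and only if
$\sum_nr_n^2=\infty$.
\end{theorem}

\begin{example}\label{ex:power}
Let $\mu$ be diffuse and $r_n=\theta/(\theta+n^a)$, with $\theta,a>0$.
Then $nQ_n\to a$, and the law is extreme if and only if $a\leq1/2$. For
$a<1$, the number of species in a sample of size $n$ is of order
$n^{1-a}$ \citep[Section 5]{bcl}. Hence this model ceases to be a mixture
exactly when the number of species reaches the order $\sqrt n$, although
its limit measure is still random. $\qquad\Diamond$
\end{example}

\section{Convergence results for the canonical parameter}\label{sec:clt}

In this section we assume (\ref{eq:ottawa}) with $\CG_0$-measurable
weights $Q_n\in[0,1)$ such that
\begin{equation}\label{eq:sums}
\sum_nQ_n^2<\infty\qquad\text{and}\qquad\sum_nr_n^2<\infty
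\qquad\text{almost surely.}
\end{equation}
The main case is $X_n=I_A(\wX_n)$ for a GOS, possibly with random weights.
We set $\rho_n:=\sum_{k\geq n}r_k^2$.

Following \citet{cri}, we speak of {\em almost sure conditional
convergence} of random vectors $\zeta_n$ to a kernel $K$ if, for almost
every $\omega$, the conditional law of $\zeta_n$ given $\CG_n$ converges
weakly to $K(\omega,\cdot)$. We write $\CN(0,\sigma^2)$ for the centered
Gaussian law, with $\CN(0,0)=\delta_0$. By (\ref{eq:rule}), $V^T_n$ is a
nondecreasing function of $T$ once the past is known. Part (b) below is
therefore a Bernstein--von Mises theorem for the posterior of $T$, on the
scale of the predictions.

\begin{theorem}\label{th:bvm}
Under the above assumptions the following statements hold.
\begin{itemize}
\item[(a)] For every parameter $Z$ and every $n$,
\[
\E[(V^Z_n-V_n)^2\gv\CG_n]\leq V_n(1-V_n)\,\frac{r_n^2}{\rho_n}.
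\]
\item[(b)] The canonical parameter attains this bound asymptotically. More
precisely, let
\[
\zeta_n:=\frac{\sqrt{\rho_n}}{r_n}\,(V^T_n-V_n).
\]
Then $\E[\zeta_n^2\gv\CG_n]\to V(1-V)$ almost surely, and $(\zeta_n)$
converges to $\CN(0,V(1-V))$ in the almost sure conditional sense.
\item[(c)] On $\{0<V<1\}$, the parameter $T$ coincides almost surely with
a random variable measurable with respect to
$\CG_\infty:=\bigvee_n\CG_n$.
\end{itemize}
\end{theorem}

Under the condition $n\sum_{k\geq n}Q_k^2\to H$ and a fourth moment
assumption, \citet{bcl} proved the almost sure conditional convergence of
$\sqrt n(V-V_n)$ to $\CN(0,HV(1-V))$. We can now separate the two sources
of this fluctuation.

\begin{cor}\label{cor:split}
Suppose in addition that $n\sum_{k\geq n}Q_k^2\to H$ and
$nr_n^2/\rho_n\to\kappa$ almost surely, with finite limits. Then
$\kappa\leq H$ and, in the almost sure conditional sense,
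\[
\sqrt n\,\big(V^T_n-V_n,\;V-V^T_n\big)\longrightarrow
\CN\big(0,\kappa V(1-V)\big)\otimes\CN\big(0,(H-\kappa)V(1-V)\big).
\]
\end{cor}

\begin{example}
If $nQ_n\to a>1/2$, then $(r_n)$ is regularly varying with index $-a$.
Hence $\kappa=2a-1$ and $H=a^2$, so that $H-\kappa=(a-1)^2$.
$\qquad\Diamond$
\end{example}

\begin{example}[Random reinforcement]
In the randomly reinforced P\'olya and Blackwell--MacQueen urns one has
$r_n=\theta/(\theta+Y_1+\dots+Y_n)$ and $\CG_0=\sigma(Y_1,Y_2,\dots)$,
where the $Y_n$ are positive and i.i.d. Suppose that $\E[Y_1^2]<\infty$.
Since $Q_n=Y_{n+1}r_{n+1}/\theta$, the strong law of large numbers and a
summation by parts give
\[
\kappa=1,\qquad H=\frac{\E[Y_1^2]}{\E[Y_1]^2},\qquad
H-\kappa=\frac{{\rm Var}[Y_1]}{\E[Y_1]^2}.
\]
Whatever the law of the reinforcement, the canonical parameter thus
accounts for the classical posterior variance $V(1-V)/n$. All the excess
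variance caused by the randomness of the reinforcement is irreducible.
$\qquad\Diamond$
\end{example}

\section{Proofs}\label{sec:proofs}

For $0\leq n\leq N\leq\infty$, with $n$ finite, let $\CH_{n,N}$ be the
class of the random variables $h$ with values in $[0,1]$ such that
\[
\E[h(X_{k+1}-X_{k+2})\gv\CG_k]=0\qquad\text{for }n\leq k<N,
\]
and put $\CH_n:=\CH_{n,\infty}$. We allow $h$ to be defined on an
extension, which makes no difference, since it can be replaced by
$\E[h\gv\CG_\infty]$. If $Z$ is a parameter, the indicator of every event
in $\CG^Z_n$ belongs to $\CH_n$. Conversely, if $h\in\CH_0$ is defined on
$\Omega$, then a $\{0,1\}$-valued variable $Z$ with $P(Z=1\gv\CA)=h$ is a
parameter.

\subsection{Proof of Theorem \ref{th:main}}

The first lemma performs one backward step.

\begin{lemma}\label{lem:step}
Let $\CDD$ be a sub-$\sigma$-field, and let $X\in\{0,1\}$ and $R\in[0,1]$
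be random variables with $\E[X\gv\CDD]=\E[R\gv\CDD]$. Let $U$ be uniform
on $[0,1]$ and independent of $\CDD\vee\sigma(X,R)$. Set
\[
\beta:=\E[X(1-R)\gv\CDD]=\E[(1-X)R\gv\CDD].
\]
There are a $\CDD\otimes\CB([0,1])$-measurable function $\gamma$ with
values in $[0,2]$ and a $\CDD\vee\sigma(X,R,U)$-measurable variable
$S\in[0,1]$ such that, with $f_x(t):=\gamma(t)t+(1-\gamma(t))x$:
\begin{itemize}
\item[(i)] $f_0$ and $f_1$ are nondecreasing, are continuous on $(0,1)$,
and fix the points $0$ and $1$;
\item[(ii)] $R=f_X(S)$ and
$\E[X\gv\CDD\vee\sigma(S)]=\E[R\gv\CDD\vee\sigma(S)]=S$;
\item[(iii)] $\gamma>0$ on $\{\beta>0\}$, and $S=X$ on $\{\beta=0\}$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} We work with a regular conditional law of $(X,R)$
given $\CDD$. Put $\gamma(0)=\gamma(1)=1$. On $\{\beta=0\}$ we have $R=X$,
and there we put $\gamma=0$ on $(0,1)$. On $\{\beta>0\}$, let $a_0$ and
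$a_1$ be the left-continuous quantile functions of the probability
measures
\[
B\mapsto\beta^{-1}\E[(1-X)R\,I_B(R)\gv\CDD],\qquad
B\mapsto\beta^{-1}\E[X(1-R)\,I_B(R)\gv\CDD].
\]
The first measure does not charge $0$ and the second does not charge $1$.
Hence $a_0(y)>0$ and $a_1(y)<1$ for $0<y<1$, and
$\tau(y):=a_0(y)/(a_0(y)+1-a_1(y))$ lies in $(0,1)$. For $0<t<1$ define
\begin{equation}\label{eq:gamma}
\gamma(t):=\sup_{0<y<1}\,
\min\Big\{\frac{a_0(y)}t,\ \frac{1-a_1(y)}{1-t}\Big\}>0 .
\end{equation}
The supremum may be restricted to rational $y$, so $\gamma$ is measurable.
By (\ref{eq:gamma}), $f_0(t)=t\gamma(t)$ is nondecreasing,
$1-f_1(t)=(1-t)\gamma(t)$ is nonincreasing, and both lie in $[0,1]$. These
facts imply that $\gamma\leq2$ and that $\gamma$ is continuous on $(0,1)$.
This proves (i).

The first expression in the minimum in (\ref{eq:gamma}) is nondecreasing
in $y$ and the second is nonincreasing. For $t=\tau(y)$ they are equal at
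$y$, so the supremum is attained there. Therefore
\begin{equation}\label{eq:curve}
f_0(\tau(y))=a_0(y),\qquad f_1(\tau(y))=a_1(y).
\end{equation}
Consider the $\CDD$-measurable random measure
\[
\lambda:=P(X=R=0\gv\CDD)\,\delta_0+P(X=R=1\gv\CDD)\,\delta_1
+\beta\int_0^1\Big(\frac1{a_0(y)}+\frac1{1-a_1(y)}\Big)
\delta_{\tau(y)}\,{\rm d}y,
\]
the last term being absent if $\beta=0$. The weight in the integral,
multiplied by $\tau$, equals $1/(1-a_1)$; multiplied by $1-\tau$, it
equals $1/a_0$. By (\ref{eq:curve}), for every Borel function $g\geq0$,
\[
\int t\,g(f_1(t))\,\lambda({\rm d}t)=\E[Xg(R)\gv\CDD],\qquad
\int(1-t)\,g(f_0(t))\,\lambda({\rm d}t)=\E[(1-X)g(R)\gv\CDD].
\]
In particular $\lambda$ is a probability measure. Given $\CDD$, draw $S'$
from $\lambda$, let $X'$ be a Bernoulli variable with mean $S'$, and set
$R'=f_{X'}(S')$. The last display says that $(X',R')$ and $(X,R)$ have the
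same conditional law. Apply Theorem \ref{th:transfer} to the random
element $(\omega,X,R)$, where $\omega$ takes values in $(\Omega,\CDD)$. We
get $S$, with the required measurability, such that $(S,X,R)$ and
$(S',X',R')$ have the same conditional law given $\CDD$. Since
$tf_1(t)+(1-t)f_0(t)=t$, both (ii) and (iii) follow. \qed

\medskip
The second lemma gives both optimality and uniqueness.

\begin{lemma}\label{lem:rigid}
With the notation of Lemma \ref{lem:step}, let $S_0,S_1\in[0,1]$ be any
random variables such that
$\E[X\gv\CDD\vee\sigma(S_0)]=\E[S_1\gv\CDD\vee\sigma(S_0)]=S_0$. Then, for
$0<t<1$,
\begin{equation}\label{eq:rigid}
\gamma(t)\,\E[(S_0-t)^+\gv\CDD]\leq\E[(S_1-f_X(t))^+\gv\CDD].
\end{equation}
Equality holds for all $t\in(0,1)$ if and only if $S_1=f_X(S_0)$.
\end{lemma}

\noindent{\bf Proof.} We have
\begin{equation}\label{eq:key}
X-f_X(t)=\gamma(t)(X-t).
\end{equation}
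Hence the left side of (\ref{eq:rigid}) equals
$\E[(S_1-f_X(t))I_{\{S_0>t\}}\gv\CDD]$, and the inequality follows.
Equality holds if and only if $S_1\geq f_X(t)$ on $\{S_0>t\}$ and
$S_1\leq f_X(t)$ on $\{S_0\leq t\}$. By monotonicity this is true if
$S_1=f_X(S_0)$. Conversely, if it is true for all rational $t$, continuity
gives $S_1=f_X(S_0)$ on $\{0<S_0<1\}$. On the complementary event the
hypothesis forces $S_1=X=S_0$, so the identity holds there too. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:main}.}
{\em Step 1: a finite horizon.} Fix $N$, and let $U_0,\dots,U_{N-1}$ be
independent uniform variables, independent of $\CA$. Put
$T^N_N:=X_{N+1}$. For $n=N-1,\dots,0$, let $T^N_n$ be the variable $S$
given by Lemma \ref{lem:step} with
\[
\CDD=\CG_n,\qquad X=X_{n+1},\qquad R=T^N_{n+1},\qquad U=U_n.
\]
The lemma applies because, by induction,
$\E[T^N_{n+1}\gv\CG_n]=\E[X_{n+2}\gv\CG_n]=\E[X_{n+1}\gv\CG_n]$.

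The $\sigma$-fields $\CK_n:=\CG_n\vee\sigma(T^N_n,U_0,\dots,U_{n-1})$
increase with $n$, and $T^N_0,\dots,T^N_n$ are $\CK_n$-measurable. The
vector $(U_0,\dots,U_{n-1})$ is independent of
$\CA\vee\sigma(U_n,\dots,U_{N-1})$. So Lemma \ref{lem:step}(ii) gives, for
$n<N$,
\begin{equation}\label{eq:finite-cid}
\E[X_{n+1}\gv\CK_n]=T^N_n,\qquad
\E[X_{n+2}\gv\CK_n]=\E[T^N_{n+1}\gv\CK_n]=T^N_n .
\end{equation}

We claim that, for $n\leq N$,
\begin{equation}\label{eq:finite-opt}
\E[h(X_{n+1}-t)\gv\CG_n]\leq\E[(T^N_n-t)^+\gv\CG_n]
\qquad\text{for all }h\in\CH_{n,N},\ t\in\R.
\end{equation}
Both sides are Lipschitz in $t$, so such an inequality extends at once to
bounded $\CG_n$-measurable $t$. The claim is obvious for $n=N$. Suppose
that it holds for $n+1$, and use the notation of Lemma \ref{lem:step} at
step $n$. The inequality is obvious for $t\notin(0,1)$. It is also obvious
on $\{\beta=0\}$, where $T^N_n=X_{n+1}$. For $0<t<1$ we use, in this
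order, (\ref{eq:key}), the definition of $\CH_{n,N}$, the induction
hypothesis and the equality case of Lemma \ref{lem:rigid}:
\begin{align*}
\gamma(t)\,\E[h(X_{n+1}-t)\gv\CG_n]
&=\E[h(X_{n+1}-f_{X_{n+1}}(t))\gv\CG_n]\\
&=\E[h(X_{n+2}-f_{X_{n+1}}(t))\gv\CG_n]\\
&\leq\E[(T^N_{n+1}-f_{X_{n+1}}(t))^+\gv\CG_n]\\
&=\gamma(t)\,\E[(T^N_n-t)^+\gv\CG_n].
\end{align*}
As $\gamma(t)>0$ on $\{\beta>0\}$, the claim is proved.

\smallskip
{\em Step 2: the limit.} Put $T^N_n:=0$ for $n>N$. By Theorem
\ref{th:stable}, a subsequence of the processes $(T^N_n)_{n\geq0}$
converges stably to a process $(T_n)_{n\geq0}$ defined on an extension. By
(\ref{eq:finite-cid}), if $W$ is bounded and $\CG_n$-measurable, $g$ is
continuous and $N>n$, then
\[
\E[W\,g(T^N_0,\dots,T^N_n)(X_{n+j}-T^N_n)]=0,\qquad j=1,2.
\]
This identity passes to the limit. So does (\ref{eq:finite-opt}), after
integration over an event of $\CG_n$. For every $n$ we obtain
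\begin{gather}
\E[X_{n+j}\gv\CG_n\vee\sigma(T_0,\dots,T_n)]=T_n,\qquad j=1,2,
\label{eq:cid}\\
\E[h(X_{n+1}-t)\gv\CG_n]\leq\E[(T_n-t)^+\gv\CG_n]
\qquad\text{for all }h\in\CH_n,\label{eq:opt}
\end{gather}
where $t$ may be any bounded $\CG_n$-measurable variable.

\smallskip
{\em Step 3: the prediction rule.} Apply Lemma \ref{lem:step} once more,
with $\CDD=\CG_n$, $X=X_{n+1}$, $R=T_{n+1}$, and with $U$ independent of
everything else. Denote the resulting objects by $\gamma_n$, $f_{n,x}$ and
$S$. Then $I_{\{S>t\}}\in\CH_n$. Indeed, the conditions with $k>n$ follow
from (\ref{eq:cid}), because $S$ is measurable with respect to
$\CG_{n+1}\vee\sigma(T_{n+1},U)$. The condition with $k=n$ holds because
\[
\E[X_{n+2}\gv\CG_n\vee\sigma(S)]=\E[T_{n+1}\gv\CG_n\vee\sigma(S)]
=S=\E[X_{n+1}\gv\CG_n\vee\sigma(S)].
\]
By Lemma \ref{lem:rigid} and (\ref{eq:opt}), for $0<t<1$,
\[
\E[(T_{n+1}-f_{n,X_{n+1}}(t))^+\gv\CG_n]
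=\gamma_n(t)\,\E[(S-t)^+\gv\CG_n]
\leq\gamma_n(t)\,\E[(T_n-t)^+\gv\CG_n].
\]
By (\ref{eq:cid}), the pair $(T_n,T_{n+1})$ satisfies the hypothesis of
Lemma \ref{lem:rigid}, and we have just obtained the reverse of
(\ref{eq:rigid}) for it. Hence $T_{n+1}=f_{n,X_{n+1}}(T_n)$. Set
$T:=T_0$. Then each $T_n$ is $\CG^T_n$-measurable, up to null sets, and
(\ref{eq:cid}) says that $T$ is a parameter with $V^T_n=T_n$. This proves
(b).

\smallskip
{\em Step 4: maximality and irreducibility.} If $Z$ is a parameter, the
choice $h=I_{\{V^Z_n>t\}}$ in (\ref{eq:opt}) gives
\begin{equation}\label{eq:calls}
\E[(V^Z_n-t)^+\gv\CG_n]\leq\E[(T_n-t)^+\gv\CG_n]
\end{equation}
for bounded $\CG_n$-measurable $t$. Both $V^Z_n$ and $T_n$ have
conditional mean $V_n$, so (a) follows. If $Z$ is a parameter with respect
to $\CG^T$, then $(T,Z)$ is a parameter with respect to $\CG$. Thus
$\E[(V^{(T,Z)}_n)^2]\leq\E[T_n^2]$. Since
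$T_n=\E[V^{(T,Z)}_n\gv\CG^T_n]$, the two variables coincide. This proves
(c).

\smallskip
{\em Step 5: uniqueness.} Suppose that $\E[(V^Z_n)^2]=\E[T_n^2]$ for some
$n$. As $v^2=2\int_0^1(v-t)^+{\rm d}t$ on $[0,1]$, equality holds in
(\ref{eq:calls}) for every constant $t$. Hence $V^Z_n$ and $T_n$ have the
same conditional law given $\CG_n$. Using (\ref{eq:calls}) at time $n+1$,
we get for $0<t<1$
\begin{align*}
\E[(V^Z_{n+1}-f_{n,X_{n+1}}(t))^+\gv\CG_n]
&\leq\E[(T_{n+1}-f_{n,X_{n+1}}(t))^+\gv\CG_n]\\
&=\gamma_n(t)\,\E[(T_n-t)^+\gv\CG_n]
=\gamma_n(t)\,\E[(V^Z_n-t)^+\gv\CG_n].
\end{align*}
By Lemma \ref{lem:rigid}, $V^Z_{n+1}=f_{n,X_{n+1}}(V^Z_n)$. With
$g(v):=vf_{n,1}(v)^2+(1-v)f_{n,0}(v)^2$, it follows that
\[
\E[(V^Z_{n+1})^2]=\E[g(V^Z_n)]=\E[g(T_n)]=\E[T_{n+1}^2].
\]
Induction on $n$ proves (d). \qed

\medskip
This proof also justifies Remark \ref{rem:algo}. Formula (\ref{eq:algo})
is the formula for $\lambda$ in Lemma \ref{lem:step}. It applies to the
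limit because, by the equality in Step 3, $S$ and $T_n$ have the same
conditional law on $\{\beta>0\}$. On $\{\beta=0\}$ we have
$X_{n+2}=X_{n+1}$, hence $X_k=X_{n+1}$ for all $k>n$. Then
$X_{n+1}I_{\{\beta=0\}}\in\CH_n$, and (\ref{eq:opt}) forces
$T_n=X_{n+1}=S$ on this event. Finally,
$I_{\{T^{N+1}_n>t\}}\in\CH_{n,N}$, so (\ref{eq:finite-opt}) shows that
$\E[(T^N_n-t)^+\gv\CG_n]$ decreases in $N$. By Step 2 its limit is
$\E[(T_n-t)^+\gv\CG_n]$.

\subsection{Proofs of Theorem \ref{th:laws} and Proposition
\ref{prop:three}}

\noindent{\bf Proof of Theorem \ref{th:laws}.} Apply Theorem
\ref{th:main} on $\{0,1\}^{\N}$ with the natural filtration. The maps
$f_{n,x}$ then depend only on the word $w=(X_1,\dots,X_n)$, and we write
them as $f_{w,x}$. Take them to be the identity if $P[w]=0$. Define
\[
v_\emptyset(t):=t,\qquad v_{wx}(t):=f_{w,x}(v_w(t)),
\]
and let $P_t$ be the law under which a success follows $w$ with
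probability $v_w(t)$. Since $vf_{w,1}(v)+(1-v)f_{w,0}(v)=v$, the
predictions of $P_t$ form a martingale. So $P_t\in\CC$, and (a) holds. By
(\ref{eq:rule}), $P_t$ is a version of the conditional law of $(X_n)$
given $T=t$.

Given any representation $\Pi$, draw $Z$ from $\Pi$ and then $(X_n)$ from
$Z$. This defines a parameter with $V^Z_0=Z[1]$. By Theorem
\ref{th:main}(a), ${\rm Var}[Z[1]]\leq{\rm Var}[T]$. If equality holds,
Theorem \ref{th:main}(d) shows that $Z[1]$ has law $\nu$ and that, almost
surely, $Z[w1]=Z[w]\,v_w(Z[1])$ for all $w$. Thus
\begin{equation}\label{eq:unique}
Z=P_{Z[1]}\qquad\text{almost surely},
\end{equation}
which proves uniqueness.

By Theorem \ref{th:select}, there are Borel maps $t\mapsto P^\pm_t\in\CC$
such that, for $\nu$-almost every $t$, we have $P_t=(P^+_t+P^-_t)/2$, with
$P^+_t\neq P^-_t$ whenever $P_t$ is not extreme. Choosing the sign by a
fair coin gives a new representation. Its variance is
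\[
{\rm Var}[T]+\int(P^+_t[1]-t)^2\,\nu({\rm d}t).
\]
By maximality, $P^\pm_t[1]=t$ for $\nu$-almost every $t$, and the new
representation is maximizing. Then (\ref{eq:unique}) gives $P^\pm_t=P_t$
for $\nu$-almost every $t$. This proves (b).

Since $T=\E[V\gv T]$, the measure $\nu$ is dominated by the law of $V$ in
the convex order, with equality only if $T=V$. In that case
$V^T_n=\E[V\gv\CG^T_n]=T$ for all $n$. So the sequence is i.i.d.\ given
$T$, and it is exchangeable. Conversely, let $P$ be exchangeable. Then $V$
is a parameter, because it is invariant under the transposition of two
coordinates. As $V^V_0=V$, maximality gives $\E[V^2]\leq\E[T^2]$, and so
$T=V$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop:three}.} For
$i,j\in\{1,2\}$, the stochastic matrix
\[
\Gamma_{ij}:=\begin{pmatrix}0&1/2&1/2\\ 1/i&1-1/i&0\\ 1/j&0&1-1/j
\end{pmatrix},
\]
indexed by $\{0,1,2\}$, is irreducible and has the invariant vector
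$(2,i,j)$. Let $\Lambda_{ij}$ be the finite measure under which $\wX_1$
has the weights $(2,i,j)/10$ and the later coordinates are i.i.d.\
according to the row $\wX_1$ of $\Gamma_{ij}$. Each $\Lambda_{ij}$ is a
multiple of a CID law, and
\[
P:=\Lambda_{11}+\Lambda_{22}=\Lambda_{12}+\Lambda_{21}
\]
is a CID law. Let $\Theta$ be the vector of the limiting frequencies. For
every admissible $Z$, the prediction at time $1$ is
$\E[\Theta\gv\wX_1,Z]$. For the label of the component in either of the
two decompositions above, this prediction is $\Theta$ itself.

Suppose that $Z$ maximizes the three quantities with $n=1$. Then $\Theta$
is a function of $(\wX_1,Z)$. Hence it is the row $\wX_1$ of a matrix
$\Gamma_{ij}$, where $(i,j)$ is a function of $Z$. By the CID property,
the conditional law of $\wX_1$ given $Z$ is invariant for this matrix, so
it equals $(2,i,j)/(2+i+j)$. Write the probability of the pair $(i,j)$ as
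$w_{ij}(2+i+j)/10$. Comparing with the law of $(\wX_1,\Theta)$ under $P$,
we see that the rows and columns of $(w_{ij})$ sum to one. Thus
$w_{11}=w_{22}=c$ and $w_{12}=w_{21}=1-c$ for some $c\in[0,1]$. A direct
computation gives
\[
{\rm Var}\big[P(\wX_1=0\gv Z)\big]=\frac c{150},\qquad
{\rm Var}\big[P(\wX_1=1\gv Z)\big]=\frac c{600}+\frac{1-c}{100}.
\]
Both values $c=1$ and $c=0$ are attained. Maximality of the first variance
requires $c=1$, and maximality of the second requires $c=0$. \qed

\subsection{Proofs of Section \ref{sec:irr}}\label{sub:irr}

We first check that, for the natural filtration, irreducibility is the
same as extremality. If $P=(P'+P'')/2$ with $P',P''\in\CC$, the label of
the component is a parameter. Irreducibility then means that $P'$ follows
the prediction rule of $P$, so $P'=P$. Conversely, if $P$ is extreme,
conditioning on an event $\{Z\in B\}$ of a parameter cannot change it.
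Every parameter is then independent of the sequence.

From now on we assume (\ref{eq:ottawa}) and write
\[
\xi_{k+1}:=X_{k+1}-V_k,\qquad s_k:=V_k(1-V_k)=\E[\xi_{k+1}^2\gv\CG_k].
\]
For a variable $h\in[0,1]$, put $c_k:=\E[h\,\xi_{k+1}\gv\CG_k]$. Since
$X_{k+2}-X_{k+1}=\xi_{k+2}-(1-Q_k)\xi_{k+1}$, we have
\begin{equation}\label{eq:flow}
h\in\CH_n\quad\Longleftrightarrow\quad
\E[c_{k+1}\gv\CG_k]=(1-Q_k)\,c_k\quad\text{for all }k\geq n .
\end{equation}
Martingales whose covariances satisfy this relation are easy to write
down. The difficulty is to keep them in $[0,1]$. The next lemma does so,
with a constant that will turn out to be sharp.

Let $\Phi$ be the standard normal distribution function, and let
$J:=\Phi'\circ\Phi^{-1}$, with $J(0)=J(1)=0$. The function $J$ is
continuous, concave and symmetric about $1/2$, and $JJ''=-1$ on $(0,1)$.

\begin{lemma}\label{lem:barrier}
For every $\eps>0$ there are constants $\eta,C>0$ with the following
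property. Let $n\geq0$, $u\in[0,1]$, and let $D\geq0$ be a
$\CG_n$-measurable variable. Set
\begin{gather*}
G:=\Big\{s_k>0\ \text{and}\ \frac{Dr_k}{s_k}\leq\eta\ \text{for all }
k\geq n,\quad\sum_{k\geq n}\frac{D^2r_k^2}{s_k}\leq1\Big\},\\
m_k:=-\frac1C\log\E[e^{-CI_G}\gv\CG_k].
\end{gather*}
Then there is a $\CG_\infty$-measurable $h\in\CH_n$ such that
\[
\E[h\gv\CG_n]=u,\qquad
\E[h\,\xi_{n+1}\gv\CG_n]\geq D\,r_n\,m_n\,(J(u)-\eps).
\]
\end{lemma}

\noindent{\bf Proof.} {\em The constants.} For $0<\delta<1/2$ let
\[
\psi(v):=J(\delta+(1-2\delta)v)-J(\delta),\qquad0\leq v\leq1.
\]
Fix $\delta$ so small that $(1+2\delta)^{-1/2}\psi\geq J-\eps$ on $[0,1]$.
The function $\psi$ is smooth on $[0,1]$, takes values in $[0,1]$,
vanishes at the endpoints, and satisfies
$\psi|\psi''|\leq(1-2\delta)^2<1$. With $L:=\max|\psi'|$ we have
$\psi(v)\leq L\min(v,1-v)$. By Taylor's formula and the uniform continuity
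of $\psi''$, there is $\eta_0\in(0,1/L)$ such that, for $|z|\leq\eta_0$
and $v\in[0,1]$,
\begin{equation}\label{eq:taylor}
v+z\psi(v)\in[0,1],\qquad
\psi(v+z\psi(v))\geq\psi(v)\big(1+z\psi'(v)-z^2/2\big).
\end{equation}
Take $\eta:=\eta_0\sqrt\delta$ and $C:=2L^2/\delta$.

For $k\geq n$ let $e_k:=Dr_k/s_k$, with $e_k:=0$ if $s_k=0$, and let
\[
\Sigma_k:=\sum_{n\leq i<k}e_i^2s_i,\qquad
b_k:=\big(1+2\delta-(1+\delta)\min(\Sigma_k,1)\big)^{-1/2}
\leq\delta^{-1/2}.
\]
Note that $b_{k+1}$ is $\CG_k$-measurable and that $0\leq m_k\leq1$. On
$\{m_k>0\}$ we have $P(G\gv\CG_k)>0$. So on this event the
$\CG_k$-measurable conditions $s_k>0$, $e_k\leq\eta$ and
$\Sigma_{k+1}\leq1$ hold, and
\begin{equation}\label{eq:b}
\frac{b_k}{b_{k+1}}=\sqrt{1-(1+\delta)b_k^2e_k^2s_k}
\leq1-\frac{1+\delta}2\,b_k^2e_k^2s_k .
\end{equation}

{\em The construction.} We define two martingales $(h_k)_{k\geq n}$ and
$(M_k)_{k\geq n}$ such that
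\begin{equation}\label{eq:inv}
0\leq h_k\leq1,\qquad0\leq M_k\leq m_kb_k\psi(h_k),\qquad
h_{k+1}=h_k+e_kM_k\xi_{k+1}.
\end{equation}
Start from $h_n:=u$ and $M_n:=m_nb_n\psi(u)$. Suppose that $h_k$ and $M_k$
are given, and define $h_{k+1}$ by (\ref{eq:inv}). On $\{M_k=0\}$ put
$M_{k+1}:=0$. On $\{M_k>0\}$ we have $m_k>0$ and $\psi(h_k)>0$, and we set
\[
z:=e_kM_k\xi_{k+1}/\psi(h_k),\qquad y:=z\,\psi'(h_k).
\]
Then $|z|\leq\eta b_k\leq\eta_0$, so $h_{k+1}\in[0,1]$ by
(\ref{eq:taylor}). Moreover $|y|<1$, $\E[y\gv\CG_k]=0$ and
$\E[z^2\gv\CG_k]\leq m_kb_k^2e_k^2s_k$. Since
$\E[e^{-Cm_{k+1}}\gv\CG_k]=e^{-Cm_k}$, Lemma \ref{lem:entropy} gives
\[
\E[(1+y)m_{k+1}\gv\CG_k]\geq m_k-\frac1C\,\E[y^2\gv\CG_k]
\geq m_k-\frac\delta2\,\E[z^2\gv\CG_k].
\]
Together with (\ref{eq:taylor}), the bound $m_{k+1}\leq1$ and
(\ref{eq:b}), this yields
\begin{align*}
\E[m_{k+1}\psi(h_{k+1})\gv\CG_k]
&\geq\psi(h_k)\Big(m_k-\frac{1+\delta}2\,\E[z^2\gv\CG_k]\Big)\\
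&\geq\psi(h_k)\,m_k\,\frac{b_k}{b_{k+1}}\geq\frac{M_k}{b_{k+1}}>0 .
\end{align*}
On $\{M_k>0\}$ we may therefore define
\[
M_{k+1}:=M_k\,\frac{m_{k+1}\psi(h_{k+1})}
{\E[m_{k+1}\psi(h_{k+1})\gv\CG_k]}.
\]
Then $\E[M_{k+1}\gv\CG_k]=M_k$, and the bounds in (\ref{eq:inv}) hold at
time $k+1$.

Let $h:=\lim_kh_k$. Then $\E[h\gv\CG_k]=h_k$, and so
$c_k=e_kM_ks_k=Dr_kM_k$. Since $r_{k+1}=(1-Q_k)r_k$ is $\CG_k$-measurable,
(\ref{eq:flow}) shows that $h\in\CH_n$. Finally,
\[
c_n=Dr_nm_n(1+2\delta)^{-1/2}\psi(u)\geq Dr_nm_n(J(u)-\eps).
\]
This completes the proof. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:irr}.} (a) Let $h\in\CH_0$ and
$h_k:=\E[h\gv\CG_k]$. Since $c_k=\E[(h_{k+1}-h_k)\xi_{k+1}\gv\CG_k]$, we
have
\[
\sum_k\E[c_k^2\gv\CG_0]\leq\sum_k\E[(h_{k+1}-h_k)^2\gv\CG_0]\leq1.
\]
By (\ref{eq:flow}) and Jensen's inequality,
$\E[c_{k+1}^2/r_{k+1}^2\gv\CG_k]\geq c_k^2/r_k^2$. Hence, for $k\geq n$,
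\[
\E[c_k^2\gv\CG_0]\geq\ell_k^2\,\E[c_k^2/r_k^2\gv\CG_0]
\geq\ell_k^2\,\E[c_n^2/r_n^2\gv\CG_0].
\]
Summing over $k$ shows that $c_n=0$ for every $n$. If $Z$ is a parameter,
we apply this to $h=I_{\{Z\in B\}}$ for every Borel set $B$. We get
$\E[\xi_{n+1}\gv\CG^Z_n]=0$, that is, $V^Z_n=V_n$.

(b) Suppose that the event $\{0<V<1,\ \sum_nr_n^2<\infty\}$ has positive
probability. On this event $\inf_ks_k>0$, because the martingale $(V_k)$
is absorbed at $0$ and at $1$. Apply Lemma \ref{lem:barrier} with $n=0$,
$u=1/2$, $\eps=J(1/2)/2$, and with a constant $D>0$ so small that
$P(G)>0$. Then $P(m_0>0)>0$, and we obtain $h\in\CH_0$ with
$\E[h\xi_1]>0$. The two-valued parameter $Z$ associated with $h$ satisfies
$\E[Z(V^Z_0-V_0)]>0$. So the sequence is not irreducible. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:gos}.} Let $(\CF_n)$ be the natural
filtration of $(\wX_n)$. Suppose that $\sum_nr_n^2=\infty$ and that the
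law of $(\wX_n)$ is the midpoint of two CID laws. For each Borel set $A$,
the label of the component is a parameter for $(I_A(\wX_n))$ with respect
to $(\CF_n)$. By Theorem \ref{th:irr}(a), both components follow the
prediction rule (\ref{eq:gos}). Hence they are equal.

Suppose now that $\sum_nr_n^2<\infty$. Choose $A$ with $0<\mu(A)<1$ and
let $X_n=I_A(\wX_n)$. The variable $V_k=\mu_k(A)$ lies in $(0,1)$ and is a
function of $X_1,\dots,X_k$. So (\ref{eq:ottawa}) holds for the natural
filtration of $(X_n)$, and $P(0<V<1)>0$ by (\ref{eq:pem}). The proof of
Theorem \ref{th:irr}(b), applied to that filtration, gives a non-constant
$h\in\CH_0$ which is a function of $(X_n)$. It suffices to show that
$\E[h\,g(\wX_{k+1})\gv\CF_k]$ is a martingale for every bounded Borel
function $g$. Indeed, the densities $h$ and $1-h$ then split the law of
$(\wX_n)$ into multiples of two different CID laws.

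By linearity, and by the symmetry between $A$ and its complement, we may
assume that $g$ vanishes outside $A$. The conditional law of the whole
sequence $(X_n)$ given $\CF_k$ depends only on $X_1,\dots,X_k$. Therefore
$\E[h\gv\CF_k]$ and $S_k:=\E[hX_{k+1}\gv\CF_k]$ are functions of
$X_1,\dots,X_k$, and $(S_k)$ is an $(\CF_k)$-martingale. Put
$g_k:=V_k^{-1}\int g\,{\rm d}\mu_k$ and $\CF'_k:=\CF_k\vee\sigma(X_{k+1})$.
By (\ref{eq:gos}),
\[
\E[g(\wX_{k+1})\gv\CF'_k]=X_{k+1}g_k,\qquad
\E[g_{k+1}\gv\CF'_k]
=\frac{(1-Q_k)V_kg_k+Q_kX_{k+1}g_k}{V_{k+1}}=g_k .
\]
The first identity gives $\E[h\,g(\wX_{k+1})\gv\CF_k]=S_kg_k$. The second
gives
\[
\E[S_{k+1}g_{k+1}\gv\CF_k]=\E[S_{k+1}\gv\CF_k]\,g_k=S_kg_k,
\]
as required. \qed

\subsection{Proofs of Section \ref{sec:clt}}

We keep the notation $\xi_{k+1}$, $s_k$ and set $s:=V(1-V)$. The following
form of the martingale central limit theorem is close to the one in
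\citet{cri}. We include its short proof.

\begin{lemma}\label{lem:clt}
Let $a_{n,k}$, $k\geq n$, be $\CG_0$-measurable real variables such that,
almost surely, the sums $\alpha_n:=\sum_{k\geq n}a_{n,k}^2$ are finite,
$\alpha_n\to\alpha<\infty$ and $a_n^*:=\sup_k|a_{n,k}|\to0$. Then
$\sum_{k\geq n}a_{n,k}\xi_{k+1}$ converges to $\CN(0,\alpha s)$ in the
almost sure conditional sense.
\end{lemma}

\noindent{\bf Proof.} Fix $x\in\R$. For $m\geq n$ let
\[
\chi_m:=\prod_{n\leq k<m}
\exp\big(ixa_{n,k}\xi_{k+1}+x^2a_{n,k}^2s_n/2\big),
\]
so that $|\chi_m|\leq e^{x^2\alpha_n}$. On $\{|x|a_n^*\leq1\}$, Taylor's
formula gives
\[
\big|\E[\chi_{k+1}-\chi_k\gv\CG_k]\big|\leq
e^{x^2\alpha_n}x^2a_{n,k}^2\big(|s_k-s_n|+C_0|x|a_n^*\big),
\]
where $C_0$ is an absolute constant. Also,
\[
\E[|s_k-s_n|\gv\CG_n]\leq\E[|V_k-V_n|\gv\CG_n]
\leq\Big(\sum_{j\geq n}Q_j^2\Big)^{1/2}.
\]
Summing over $k$, we find that $\E[\chi_\infty\gv\CG_n]\to1$ almost
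surely. So the conditional characteristic functions converge to
$e^{-x^2\alpha s/2}$ for all rational $x$, outside one null set. The
conditional laws are tight, since their variances are at most $\alpha_n$.
The conclusion follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:bvm}.} (a) The series
\[
W_n:=\rho_n^{-1/2}\sum_{k\geq n}r_k\xi_{k+1}
\]
converges in $L^2$. As $(s_k)$ is a supermartingale,
$\E[W_n^2\gv\CG_n]\leq s_n$. Let $Z$ be a parameter and put
$\Delta_k:=V^Z_k-V_k=\E[\xi_{k+1}\gv\CG^Z_k]$. By (\ref{eq:ottawa}),
$\E[\Delta_{k+1}\gv\CG^Z_k]=(1-Q_k)\Delta_k$. Since the weights are
$\CG_0$-measurable, $\E[\xi_{k+1}\gv\CG^Z_n]=(r_k/r_n)\Delta_n$ for
$k\geq n$. Consequently
\begin{equation}\label{eq:proj}
\E[W_n\gv\CG^Z_n]=\frac{\sqrt{\rho_n}}{r_n}\,(V^Z_n-V_n),
\end{equation}
and (a) follows from Jensen's inequality.

(b) Since $Q_n\to0$, we have $r_{n+j}/r_n\to1$ for each $j$, and so
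$r_n^2/\rho_n\to0$. Fix $\eps\in(0,1)$ and $u\in[0,1]$. Apply Lemma
\ref{lem:barrier} at time $n$ with $D=\sqrt{(1-\eps)s_n/\rho_n}$. Denote
the corresponding event by $G_n$ and the corresponding variable $m_n$ by
$\bar m_n$. As $(r_k)$ is nonincreasing, $G_n$ contains the event
\[
\big\{s_k\geq(1-\eps)s_n>0\ \text{for all }k\geq n\big\}\cap
\big\{r_n^2/\rho_n\leq\eta^2(1-\eps)s_n\big\}.
\]
Thus, on $\{s>0\}$, the event $G_n$ occurs for all large $n$. For
$n\geq j$ we have $P(G_n\gv\CG_n)\geq P(\bigcap_{l\geq j}G_l\gv\CG_n)$. By
L\'evy's zero--one law, it follows that $P(G_n\gv\CG_n)\to1$ on $\{s>0\}$.
Hence $\bar m_n\to1$ on this event.

Insert the variable $h$ of Lemma \ref{lem:barrier} in (\ref{eq:opt}), with
$t=V_n+xr_n/\sqrt{\rho_n}$ and $x\in\R$. We obtain
\[
\E[(\zeta_n-x)^+\gv\CG_n]\geq
\sqrt{(1-\eps)s_n}\;\bar m_n\,(J(u)-\eps)-xu .
\]
We let $n\to\infty$ for rational $\eps$, $u$ and $x$, and use the
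Lipschitz continuity in $x$. Almost surely on $\{s>0\}$, for all $x$,
\begin{equation}\label{eq:liminf}
\liminf_n\E[(\zeta_n-x)^+\gv\CG_n]\geq
\sup_{0\leq u\leq1}\big(\sqrt s\,J(u)-xu\big)
=\int(\sqrt s\,y-x)^+\,\Phi({\rm d}y).
\end{equation}
The last equality holds because $\sqrt s\,J(u)-xu$ is the integral of
$\sqrt s\,y-x$ over $\{y>\Phi^{-1}(1-u)\}$. Every centered variable
$\zeta$ satisfies
\[
\E[\zeta^2]=2\int_{\R}\big(\E[(\zeta-x)^+]-(-x)^+\big)\,{\rm d}x,
\]
with a nonnegative integrand. So (\ref{eq:liminf}) and Fatou's lemma give
$\liminf_n\E[\zeta_n^2\gv\CG_n]\geq s$, an inequality which is trivial on
$\{s=0\}$. In view of (a), $\E[\zeta_n^2\gv\CG_n]\to s$. By
(\ref{eq:proj}),
\begin{equation}\label{eq:approx}
\E[(W_n-\zeta_n)^2\gv\CG_n]
=\E[W_n^2\gv\CG_n]-\E[\zeta_n^2\gv\CG_n]\longrightarrow0
\qquad\text{almost surely.}
\end{equation}
Lemma \ref{lem:clt} applies to $W_n$, with $\alpha=1$. This proves (b).

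(c) Fix $t$, and let $\pi:=P(T>t\gv\CG_\infty)$ and
$\pi_n:=P(T>t\gv\CG_n)$. By (\ref{eq:proj}), and since $W_n$ is
$\CG_\infty$-measurable with conditional mean zero,
\begin{equation}\label{eq:small}
\E[\zeta_nI_{\{T>t\}}\gv\CG_n]=\E[W_n(\pi-\pi_n)\gv\CG_n]
\leq\big(\E[\pi^2\gv\CG_n]-\pi_n^2\big)^{1/2}\longrightarrow0 .
\end{equation}
Given $\CG_n$, we have $\zeta_n=g(T)$, where $g$ is nondecreasing and
$g(T)$ has mean zero. If $g(t)\geq0$, the left side of (\ref{eq:small})
equals $\E[\zeta_n^+I_{\{T>t\}}\gv\CG_n]$. If $g(t)<0$, it equals
$\E[\zeta_n^-I_{\{T\leq t\}}\gv\CG_n]$. In each case the two factors are
monotone in $T$ in the same direction, so they are positively correlated.
Since $\zeta_n^+$ and $\zeta_n^-$ have the same conditional mean,
\[
\E[\zeta_nI_{\{T>t\}}\gv\CG_n]\geq
\min(\pi_n,1-\pi_n)\,\E[\zeta_n^+\gv\CG_n].
\]
By (\ref{eq:liminf}), the last factor has a positive lower limit on
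$\{s>0\}$. Hence $\pi\in\{0,1\}$ on this event. This holds for all
rational $t$, so the conditional law of $T$ given $\CG_\infty$ is a point
mass on $\{s>0\}$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:split}.} For $k\geq n$ put
$a_{n,k}:=\sqrt n\,r_nr_k/\rho_n$ and $a'_{n,k}:=\sqrt n\,Q_k$. We have
\[
\sqrt n\,(V-V_n)=\sum_{k\geq n}a'_{n,k}\xi_{k+1}.
\]
By (\ref{eq:approx}), $\sqrt n(V^T_n-V_n)$ differs from
$\sum_{k\geq n}a_{n,k}\xi_{k+1}$ by a term whose conditional second moment
tends to zero almost surely. Since $r_kQ_k=r_k-r_{k+1}$ and $r_k\to0$,
\[
\sum_{k\geq n}a_{n,k}a'_{n,k}=\frac{nr_n^2}{\rho_n}
=\sum_{k\geq n}a_{n,k}^2 .
\]
So the sequences $(a_{n,k})_k$ and $(a'_{n,k}-a_{n,k})_k$ are orthogonal,
and their squared norms tend to $\kappa$ and $H-\kappa$. In particular
$\kappa\leq H$. Moreover $\sup_ka_{n,k}=O(n^{-1/2})$. The convergence of
$n\sum_{k\geq n}Q_k^2$ implies $nQ_n^2\to0$, and so $\sup_ka'_{n,k}\to0$.
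Lemma \ref{lem:clt} therefore applies to every rational linear combination
of the two sequences. By tightness and the Cram\'er--Wold device, this
gives the joint convergence. \qed

\appendix
\section{Appendix}

We record here the standard facts used in Section \ref{sec:proofs}.

\begin{theorem}[{\citealp[Theorem 6.10]{kal02}}]\label{th:transfer}
Let $\xi$ and $\xi'$ be random elements of a measurable space with the
same law, and let $\eta'$ be a random element of a Polish space, defined
on the same probability space as $\xi'$. There is a measurable function
$F$ such that $(\xi,F(\xi,U))$ has the law of $(\xi',\eta')$ whenever $U$
is uniform on $[0,1]$ and independent of $\xi$.
\end{theorem}

\begin{theorem}[see \citealp{jm}]\label{th:stable}
Let $(Z_N)$ be random elements of a compact metric space, each defined on
an extension of $(\Omega,\CA,P)$. There are a subsequence and a random
element $Z$, defined on an extension, such that $Z_N$ converges stably to
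$Z$ along the subsequence. That is, $\E[Wg(Z_N)]\to\E[Wg(Z)]$ for every
continuous $g$ and every bounded $\CA$-measurable $W$.
\end{theorem}

Indeed, by a diagonal argument, $\E[g(Z_N)\gv\CA]$ converges weakly in
$L^2$ along a subsequence, for every continuous $g$. The limit is linear,
positive and unital in $g$. By the Riesz representation theorem it is
given by a kernel, and this kernel defines the extension.

The next statement follows from the Jankov--von Neumann theorem
\citep[Theorem 18.1]{kechris}. We use it for the midpoint map on the set
of pairs of distinct points of $\CC$.

\begin{theorem}\label{th:select}
A Borel map between standard Borel spaces has a universally measurable
range, and it has a universally measurable right inverse on that range.
\end{theorem}

\begin{lemma}\label{lem:entropy}
Let $y$ and $m$ be bounded random variables with $y>-1$ and
$\E[y\gv\CDD]=0$, and let $C>0$. Then
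\[
\E[(1+y)m\gv\CDD]\geq-\frac1C\log\E[e^{-Cm}\gv\CDD]
-\frac1C\,\E[y^2\gv\CDD].
\]
\end{lemma}

\noindent{\bf Proof.} Jensen's inequality, for the conditional law with
density $1+y$, gives
\[
\E\Big[(1+y)\log\frac{e^{-Cm}}{1+y}\,\Big|\,\CDD\Big]
\leq\log\E[e^{-Cm}\gv\CDD].
\]
It remains to use $(1+y)\log(1+y)\leq y+y^2$. \qed

\medskip
\noindent{\bf Note on the critical rate.} In the example of the
Introduction, the boundary case $a=1/2$ refers to weights with
$r_n\asymp n^{-1/2}$, such as $Q_n=a/(n+1)$ or those of Example
\ref{ex:power}. The relation $Q_n\sim1/(2n)$ alone does not decide whether
$\sum_nr_n^2$ diverges, and Theorem \ref{th:gos} gives the exact
criterion.

\end{document}
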